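\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\top}{\operatorname{top}}

\begin{document}

\title{On rowmotion, the Coxeter transformation and the substitution $x\mapsto 1-x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite distributive lattice with Coxeter matrix $C$ and rowmotion matrix $\rho$. Marczinzik, Thomas and Y\i{}ld\i{}r\i{}m proved Hopkins' conjecture that $(\rho^{-1}C)^2=\id$. We give a proof of a few lines, by showing that $-\rho^{-1}C$ is the matrix of the substitution $x\mapsto 1-x$ on a space of polynomials. We also give a short proof of their second theorem, on the grade bijection of higher Auslander algebras coming from $n$-representation-finite algebras. This proof applies to every higher Auslander algebra.
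\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra of finite global dimension over a splitting field $k$, with indecomposable projective modules $P_1,\dots,P_m$. Its \emph{Cartan matrix} $W$ has entries $W_{i,j}=\dim_k\Hom_A(P_i,P_j)$ and is invertible over $\mathbb Z$. Its \emph{Coxeter matrix} is $C=-W^{-1}W^T$.

Every finite distributive lattice $L$ is the lattice of order ideals of a finite poset $P$. An antichain $S$ of $P$ determines two order ideals: the ideal $I(S)$ generated by $S$, and the largest ideal $M(S)$ disjoint from $S$. Both constructions are bijections from the set of antichains to $L$, and \emph{rowmotion} is the permutation $I(S)\mapsto M(S)$ of $L$. The first main theorem of Marczinzik, Thomas and Y\i{}ld\i{}r\i{}m \cite{MTY} confirms a conjecture of Hopkins.

\begin{theorem}\label{main1}
Let $L$ be a finite distributive lattice, $C$ the Coxeter matrix of its incidence algebra and $\rho$ the permutation matrix of rowmotion. Then $(\rho^{-1}C)^2=\id$.
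\end{theorem}

The proof in \cite{MTY} has two steps. The entries of $C$ are read off from the minimal projective resolutions of the injective modules, due to Iyama and Marczinzik \cite[Theorem 3.2]{IM}. The square is then evaluated by cancellation in a double alternating sum. Kl\'asz, Marczinzik and Thomas \cite[Section 4]{KMT} later verified a formula for the entries of $C$ directly, which can replace the first step.

Our proof needs neither step. We observe that the columns of $W^T$ list the values of the polynomials $\prod_{s\in S}x_s$ on the order ideals, while the columns of $W\rho$ list the values of $\prod_{s\in S}(1-x_s)$. The theorem then reduces to $1-(1-x)=x$. That this substitution expresses inclusion--exclusion in self-inverse form is classical. What we add is its identification with $-\rho^{-1}C$, which we have not seen elsewhere.

By \cite{IM}, rowmotion is an instance of Iyama's grade bijection \cite{I1} of an Auslander regular algebra. The second main theorem of \cite{MTY} concerns another instance.

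\begin{theorem}\label{main2}
Let $M$ be an $n$-cluster tilting module over an $n$-representation-finite algebra $A$. Let $C$ be the Coxeter matrix of $B=\End_A(M)$ and $R$ the permutation matrix of its grade bijection. Then $(R^{-1}C)^2=\id$ for even $n$, and $(R^{-1}C+\id)^2=0$ for odd $n$.
\end{theorem}

In \cite{MTY}, both $C$ and $R$ are computed in terms of the higher Auslander--Reiten translate of $A$, using $n$-almost split sequences and higher Auslander--Reiten duality. We keep the last step of that proof, a block triangular form for $CR^{-1}$, but obtain it from a single lemma about $B$. The lemma can also be deduced by combining \cite[Proposition 2.2]{CIM} with the theorem \cite[Theorem 3.12]{KMT} that the grade bijection agrees with the Auslander--Reiten bijection of \cite{AR}. We use neither result and argue from the definition of $R$. The idea of reading an injective coresolution as a projective resolution does appear in \cite{MTY} and \cite{CIM}. The hypothesis on the global dimension of $A$ turns out to be unnecessary.

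\section{Preliminaries}

This section is needed only for Theorem \ref{main2}. Modules are finitely generated right modules and $D=\Hom_k(-,k)$. We refer to \cite{ARS} for background. For a simple $A$-module $S$ we write $P_S$ for its projective cover and $E_S$ for its injective envelope. The Nakayama functor $\nu=D\Hom_A(-,A)$ is right exact and sends $P_S$ to $E_S$. We use two textbook facts about minimal resolutions.
\begin{itemize}
\item[(a)] If $0\to X\to I^0\to I^1\to\cdots$ is a minimal injective coresolution and $S$ is simple, then $\Ext^i_A(S,X)\neq0$ if and only if $E_S$ is a direct summand of $I^i$.
\item[(b)] If $Y$ is a direct summand of $X$, then the minimal projective resolution of $Y$ is a direct summand of every projective resolution of $X$.
\end{itemize}

Suppose that $A$ has finite global dimension, so that the classes $[P_S]$ form a basis of the Grothendieck group $K_0(A)$. The columns of $W$ and $W^T$ are the dimension vectors of the $P_S$ and the $E_S$ respectively. In this basis $C$ therefore represents the map
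\[ C[P_S]=-[E_S]. \]

Let $0\to A\to I^0\to I^1\to\cdots$ be a minimal injective coresolution. The \emph{dominant dimension} $\domdim A$ is the infimum of those $i$ for which $I^i$ is not projective. The algebra is \emph{Auslander regular} if its global dimension is finite and each $I^i$ has projective dimension at most $i$. The \emph{grade} of a module $X$ is the infimum of those $i$ with $\Ext^i_A(X,A)\ne0$. For Auslander regular $A$, Iyama \cite[Theorem 2.10]{I1} showed that
\[ \Gr(S)=\top D\Ext^g_A(S,A),\qquad g\text{ the grade of }S, \]
defines a permutation of the simple modules. This is the \emph{grade bijection}, and its matrix is given by $R[P_S]=[P_{\Gr(S)}]$.

A module $M$ is \emph{$n$-cluster tilting} if, for every module $X$, each of the conditions
\[ \Ext^i_A(M,X)=0\ \text{ for }0<i<n,\qquad\qquad \Ext^i_A(X,M)=0\ \text{ for }0<i<n \]
is equivalent to $X\in\add M$. If such a module exists and $\gldim A\le n$, then $A$ is \emph{$n$-representation-finite}. An algebra $B$ is a \emph{higher Auslander algebra} if
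\begin{equation}\label{HA}
\gldim B\le d\le\domdim B
\end{equation}
for some $d\geq1$. Such an algebra is clearly Auslander regular. The endomorphism algebra of an $n$-cluster tilting module satisfies \eqref{HA} with $d=n+1$, by \cite[Theorem 0.2]{I2}. This is why $R$ is defined in Theorem \ref{main2}, and it is all that we use about $A$ and $M$.

\section{Rowmotion on distributive lattices as a substitution}

Let $L$ be the lattice of order ideals of a finite poset $P$. We index matrices by $L$ and follow the conventions of \cite{MTY}. Thus the Cartan matrix of the incidence algebra has $W_{X,Y}=1$ if $X\subseteq Y$ and $W_{X,Y}=0$ otherwise, and $\rho$ sends the basis vector indexed by $I(S)$ to the one indexed by $M(S)$.

Let $V\subseteq\mathbb Z[x_p: p\in P]$ be the span of the monomials $x^S=\prod_{s\in S}x_s$, where $S$ runs over the antichains of $P$. Subsets of antichains are antichains, so the substitution
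\[ \sigma\colon x_p\mapsto 1-x_p\qquad(p\in P) \]
maps $V$ to itself. Let $\Theta$ be its matrix in the basis of monomials, with $x^S$ indexed by $I(S)$. Since $\sigma^2=\id$, we have $\Theta^2=\id$. The following statement therefore proves Theorem \ref{main1}.

\begin{theorem}\label{subst}
We have $\rho^{-1}C=-\Theta$.
\end{theorem}

\begin{proof}
Evaluate a polynomial at an order ideal $X$ by setting $x_p=1$ for $p\in X$ and $x_p=0$ for $p\notin X$. This defines a linear map $\ev\colon V\to\mathbb Z^L$. The polynomials $x^S$ and $\sigma(x^S)$ take only the values $0$ and $1$, and at $X$ we have
\begin{alignat*}{3}
\textstyle\prod_{s\in S}x_s&=1 &&\iff S\subseteq X &&\iff I(S)\subseteq X,\\
\textstyle\prod_{s\in S}(1-x_s)&=1 &&\iff S\cap X=\emptyset &&\iff X\subseteq M(S).
\end{alignat*}
The first line says that $\ev$ has matrix $W^T$, and the second that $\ev\circ\,\sigma$ has matrix $W\rho$. Hence $W^T\Theta=W\rho$, that is, $\rho^{-1}C=-\Theta^{-1}=-\Theta$.
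\end{proof}

\begin{example}
Let $P=\{a,b,c\}$ with relations $a<c$ and $b<c$. The order ideals are $\emptyset$, $\{a\}$, $\{b\}$, $\{a,b\}$, $P$, and the corresponding monomials are $1$, $x_a$, $x_b$, $x_ax_b$, $x_c$. The equation $W^T\Theta=W\rho$ reads
\[
\begin{pmatrix}1&0&0&0&0\\1&1&0&0&0\\1&0&1&0&0\\1&1&1&1&0\\1&1&1&1&1\end{pmatrix}
\left(\begin{array}{rrrrr}1&1&1&1&1\\0&-1&0&-1&0\\0&0&-1&-1&0\\0&0&0&1&0\\0&0&0&0&-1\end{array}\right)
=
\begin{pmatrix}1&1&1&1&1\\1&0&1&0&1\\1&1&0&0&1\\1&0&0&0&1\\1&0&0&0&0\end{pmatrix}.
\]
For instance, the fourth column of $\Theta$ records $(1-x_a)(1-x_b)=1-x_a-x_b+x_ax_b$. For this lattice, the equivalent factorisation $W^T=W\rho\,\Theta$ is the Bruhat decomposition displayed in the introduction of \cite{DJMSSTW}.
\end{example}

\begin{remark}
Theorem \ref{subst} also diagonalises $\rho^{-1}C$ over $\mathbb Q$. The polynomials $\prod_{s\in S}(2x_s-1)$ have leading terms $2^{|S|}x^S$, so they form a basis of $V\otimes\mathbb Q$, and $-\sigma$ multiplies them by $(-1)^{|S|+1}$. The multiplicities of the eigenvalues $1$ and $-1$ are thus the numbers of antichains of odd and of even size. The empty antichain shows that the order of $\rho^{-1}C$ is exactly two.
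\end{remark}

\section{Higher Auslander algebras}

Throughout this section $B$ is an algebra satisfying \eqref{HA}.

\begin{lemma}\label{key}
Let $S$ be a simple $B$-module, and put $E=E_S$ and $P=P_{\Gr(S)}$.
\begin{enumerate}
\item If $E$ is projective, then $P\cong E$.
\item If $E$ is not projective, then there is an exact sequence
\[ 0\to P\to Q_{d-1}\to\cdots\to Q_0\to E\to0 \]
in which all $Q_i$ are projective-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $S$ embeds in $B$, so it has grade $0$ and $\Gr(S)=\top\nu S$. Applying $\nu$ to $P_S\twoheadrightarrow S$ gives $E\twoheadrightarrow\nu S$. As $E$ is indecomposable projective, it is the projective cover of $\Gr(S)$.

(2) Let $g$ be the grade of $S$. By the definition of $\Gr$, the space
\[ \Hom_B(P,D\Ext^g_B(S,B))\cong D\Ext_B^g(S,P) \]
is nonzero. By (a), $E$ is then a summand of the term $I^g$ in the minimal injective coresolution
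\[ 0\to P\to I^0\to\cdots\to I^{d-1}\to I^d\to0. \]
The terms $I^0,\dots,I^{d-1}$ are projective by \eqref{HA}. Hence $g=d$, and this sequence is a projective resolution of $I^d$. By (b), $E$ has a resolution $0\to Q_d\to\cdots\to Q_0\to E\to0$ with $Q_0,\dots,Q_{d-1}$ projective-injective and $Q_d$ a summand of the indecomposable module $P$. If $Q_d$ were zero, then all $Q_i$ would be injective, so the resolution would split and $E$ would be projective. Therefore $Q_d\cong P$.
\end{proof}

\begin{theorem}\label{general}
The Coxeter matrix $C$ and the grade bijection $R$ of $B$ satisfy
\[ (R^{-1}C+\id)\,(R^{-1}C+(-1)^d\id)=0. \]
\end{theorem}

\begin{proof}
We may replace $R^{-1}C$ by its conjugate $T=CR^{-1}$, which sends $[P_{\Gr(S)}]$ to $-[E_S]$. Let $U\subseteq K_0(B)$ be the span of the classes of projective-injective modules. By Lemma \ref{key}(1), $T+\id$ vanishes on $U$. In both cases of the lemma we have
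\[ [E_S]\equiv(-1)^d[P_{\Gr(S)}]\pmod U, \]
so the image of $T+(-1)^d\id$ lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{general} with $d=n+1$. The identity becomes $(R^{-1}C)^2-\id=0$ for even $n$, and $(R^{-1}C+\id)^2=0$ for odd $n$.
\end{proof}

\begin{example}
The Auslander algebra of any representation-finite algebra satisfies \eqref{HA} with $d=2$, and hence $(R^{-1}C+\id)^2=0$. Theorem \ref{main2} covers only the hereditary representation-finite algebras.
\end{example}

\end{document}
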